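\documentclass[11pt]{article}
\usepackage{amsmath,amscd,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\aug}{\mathfrak{a}}

\begin{document}

\title{Equivariant rigidity via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a henselian pair $(R,I)$, and let $n$ be prime to $|G|$. Naumann and Ravi proved that if $|G|$ is a unit in $R$, then the fiber of the cyclotomic trace takes the same value mod $n$ on the twisted group rings $R\wr G$ and $(R/I)\wr G$. We give a short deduction of this from the non-equivariant theorem of Clausen, Mathew and Morrow, using a Koszul complex and an identity between induced characters. The argument does not require $|G|$ to be a unit.
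\end{abstract}

\section{Introduction and statement of result}

Algebraic $K$-theory with finite coefficients often fails to distinguish a ring from its quotient by a henselian ideal. After work of Suslin \cite{Suslin} and Gillet--Thomason \cite{GT}, Gabber \cite{Gabber} proved that $K(R)/n\simeq K(R/I)/n$ for every henselian pair $(R,I)$ with $n\in R^*$. The condition on $n$ disappears if connective $K$-theory is replaced by the fiber $\Kinv$ of the cyclotomic trace $K\to TC$. This is \cite[Theorem A]{CMM}:

\begin{theorem}[Clausen, Mathew, Morrow]\label{thm:CMM}
For every henselian pair $(R,I)$ of commutative rings and every $n\ge 1$, the map $\Kinv(R)/n\to\Kinv(R/I)/n$ is an equivalence.
\end{theorem}

This note concerns the equivariant version. If a finite group $G$ acts on a commutative ring $R$, the twisted group ring is $R\wr G=\bigoplus_{g\in G}Re_g$, with product $(re_g)(se_h)=r\,g(s)\,e_{gh}$. Its left modules are the $R$-modules with a semi-linear $G$-action. We prove the following.

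\begin{theorem}\label{thm:main}
Let $G$ be a finite group acting on a henselian pair $(R,I)$, and let $n\ge 1$ be prime to $|G|$. Then
\[ \Kinv(R\wr G)/n\longrightarrow \Kinv((R/I)\wr G)/n \]
is an equivalence.
\end{theorem}

With the additional hypothesis $|G|\in R^*$, this is the main theorem of Naumann and Ravi \cite{NR}. We also recover their corollary on the $K$-theory $K^G(R)$ of $G$-equivariant finitely generated projective $R$-modules.

\begin{corollary}[Naumann, Ravi]
If moreover $n\cdot|G|\in R^*$, then $K^G(R)/n\to K^G(R/I)/n$ is an equivalence.
\end{corollary}

\begin{proof}
As $n$ is invertible, $THH/n$ and hence $TC/n$ vanish on both twisted group rings. As $|G|$ is invertible, averaging shows that an $R\wr G$-module is projective if and only if it is projective over $R$. Thus $\Kinv(R\wr G)/n\simeq K^G(R)/n$, compatibly with reduction modulo $I$.
\end{proof}

Earlier equivariant rigidity theorems treat henselian local rings with trivial action \cite{YO,Krishna}, or abelian groups acting in a geometric setting \cite{HRO}. The only proof for general pairs that we know is that of \cite{NR}. It obtains a smooth case from Theorem \ref{thm:CMM} and the decomposition theorem of Vistoli \cite{Vistoli} and Tabuada--Van den Bergh \cite{TV}. It then passes to arbitrary pairs by an equivariant version of the method of \cite{CMM}. This involves pseudocoherent functors on non-unital henselian rings, homology stability, finiteness properties of arithmetic groups, excision, and the lifting of equivariant projective modules.

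Our proof works with the given pair throughout and needs none of these tools except Theorem \ref{thm:CMM}. For a cyclic subgroup $C\subseteq G$, let $R/J$ be the largest quotient of $R$ on which $C$ acts trivially. Then $(R/J)\wr C$ is commutative, so Theorem \ref{thm:CMM} applies to it. The quotient $R/J$ need not be a perfect $R$-module, so there is no evident transfer from $(R/J)\wr C$ back to $R\wr G$. However, a Koszul complex on finitely many elements of $J$ is perfect, and $\Kinv$ does not distinguish it from its $H_0$. The resulting transfers show that an obstruction to rigidity is killed by an Euler class for each $C$. These classes generate an ideal containing a power of $|G|$.

\begin{remark}\rm
Besides Theorem \ref{thm:CMM}, which is the case $G=1$, we use three general properties of $\Kinv/n$, stated in Proposition \ref{prop:inputs}. All four results are also inputs to \cite{NR}, although we need the Dundas--Goodwillie--McCarthy theorem for dg rings and not only for discrete ones. No result proved in \cite{NR} is used.
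\end{remark}

The ideas we combine have a long history. Euler classes underlie the localization theorems of Segal \cite{Segal} and Thomason \cite{Thomason}, and detection on the fixed loci of cyclic subgroups is the theme of \cite{Vistoli,TV}. Derived zero loci are used in this context in \cite{AKLPR}, and Koszul dg rings serve as perfect substitutes for quotient rings in \cite{KST}. The systematic use of the invariance of $\Kinv$ under truncation is due to Land and Tamme \cite{LT}; see \cite{Lowit} for applications to singular varieties with a group action. Induction arguments with lattices go back to Swan \cite{Swan60}. What we add is their combination in Proposition \ref{prop:transfer} and Section \ref{sec:proof}.

The note is organized as follows. Section \ref{sec:swan} computes with the Euler classes, and Section \ref{sec:inputs} lets them act on $\Kinv/n$. Section \ref{sec:transfer} constructs the transfer, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Throughout, $G$ is a finite group, modules are left modules, and unadorned tensor products are over $\Z$.

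\section{Euler classes in the Swan ring}\label{sec:swan}

We first show that certain Euler classes generate the unit ideal once $|G|$ is inverted. A \emph{$G$-lattice} is a $\Z[G]$-module which is finitely generated and free over $\Z$. The \emph{Swan ring} $\Sw(G)$ is the Grothendieck group of $G$-lattices, with relations from short exact sequences and product given by $\otimes$. Taking characters is a ring homomorphism from $\Sw(G)$ to the class functions on $G$. The next fact is due to Swan \cite{Swan60,Swan63}; we include the proof.

\begin{proposition}\label{prop:swan}
An element of $\Sw(G)$ whose character vanishes has square zero.
\end{proposition}

\begin{proof}
Every finitely generated $\Z[G]$-module $T$ has a resolution $0\to L_1\to L_0\to T\to 0$ by lattices. By the resolution theorem, the class $[T]:=[L_0]-[L_1]\in\Sw(G)$ is well defined and additive in short exact sequences. Tensoring two resolutions gives
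\[ [T]\cdot[U]=[T\otimes U]-[\Tor_1^\Z(T,U)]. \]

Suppose that $[L]-[L']$ has character zero. Then $L\otimes\Q\cong L'\otimes\Q$, so $L'$ embeds equivariantly in $L$ with finite cokernel. A composition series of the cokernel expresses $[L]-[L']$ as a sum of classes of finite modules, each killed by a prime. It therefore suffices to show that $[T]\cdot[U]=0$ if $T$ and $U$ are killed by primes $p$ and $q$.

If $p\ne q$, both $T\otimes U$ and $\Tor_1^\Z(T,U)$ vanish. If $p=q$, the natural map
\[ T\otimes U=\Hom(\F_p,T)\otimes\Tor_1^\Z(\F_p,U)\longrightarrow\Tor_1^\Z(T,U) \]
is bijective, because $T$ is a sum of copies of $\F_p$ as an abelian group. It is $G$-equivariant by naturality, so the two terms cancel.
\end{proof}

\begin{definition}\rm
For a subgroup $C\subseteq G$ and a $C$-lattice $V$, put
\[ e(C,V):=\sum_{i\ge0}(-1)^i\,[\Ind_C^G\Lambda^iV]\in\Sw(G). \]
We write $\aug_C\subseteq\Z[C]$ for the augmentation ideal, regarded as a $C$-lattice.
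\end{definition}

The character computation below is a form of Artin's induction theorem; compare \cite[\S9.4, Proposition 27]{Serre}.

\begin{proposition}\label{prop:artin}
Let $N\ge1$. The ideal of $\Sw(G)$ generated by the classes $e(C,\aug_C^{\oplus N})$, for $C\subseteq G$ cyclic, contains $|G|^{2N}$.
\end{proposition}

\begin{proof}
Let $c\in C$ have order $d$. It permutes the basis of $\Z[C]$ in $|C|/d$ cycles of length $d$, so
\[ \det(1-tc\mid\aug_C)=\frac{(1-t^d)^{|C|/d}}{1-t}. \]
At $t=1$ this polynomial takes the value $|C|$ if $c$ generates $C$, and $0$ otherwise. The character of $\sum_i(-1)^i[\Lambda^iV]$ is $c\mapsto\det(1-c\mid V)$. Hence, by the formula for induced characters, the character of $e(C,\aug_C^{\oplus N})$ is
\[ g\longmapsto |C|^{N-1}\cdot\#\{h\in G\mid hgh^{-1}\text{ generates }C\}. \]
Each $hgh^{-1}$ generates exactly one cyclic subgroup. Therefore
\[ \xi:=\sum_{C\subseteq G\text{ cyclic}}[G:C]^{N-1}\,e(C,\aug_C^{\oplus N}) \]
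has the constant character $|G|^N$. Proposition \ref{prop:swan} gives $(\xi-|G|^N)^2=0$, that is, $|G|^{2N}=\xi\,(2|G|^N-\xi)$.
\end{proof}

\section{Additivity, truncation and continuity}\label{sec:inputs}

Fix $n\ge1$. For a dg ring $A$, graded homologically, let $\Perf(A)$ be the stable $\infty$-category of perfect $A$-modules, and put
\[ E(A):=\pi_*\bigl(\Kinv(A)/n\bigr). \]
This graded abelian group is killed by $n^2$. We collect the known properties of $E$ that we need.

\begin{proposition}\label{prop:inputs}
\leavevmode
\begin{itemize}
\item[i)] Every exact functor $F:\Perf(A)\to\Perf(A')$ induces a homomorphism $E(F):E(A)\to E(A')$. It depends only on the equivalence class of $F$ and respects composition; ring maps act through extension of scalars. For a cofiber sequence $F'\to F\to F''$ of exact functors, $E(F)=E(F')+E(F'')$.
\item[ii)] If $A$ is concentrated in degrees $\ge0$, then $E(A)\to E(H_0A)$ is an isomorphism.
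\item[iii)] The functor $E$ commutes with filtered colimits of associative rings.
\end{itemize}
\end{proposition}

\begin{proof}
The functors $K$ and $TC$ and the trace are defined on small stable $\infty$-categories, and both functors satisfy the additivity theorem \cite{BGT,BM}. That is, they turn the functor $\mathrm{Fun}(\Delta^1,\mathcal C)\to\mathcal C\times\mathcal C$ given by source and cofiber into an equivalence. This property passes to $\Kinv/n$ and gives i).

Part ii) is the Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM}; see also \cite[Theorem 1.2]{CMM}. It says that $\Kinv$ inverts every map of connective ring spectra which is surjective with nilpotent kernel on $\pi_0$.

For iii), recall that $K$ and $THH$ commute with filtered colimits of rings. For a prime $p$, the functor $TC/p$ commutes with colimits of connective cyclotomic spectra \cite[Theorem 2.7]{CMM}. This settles $n=p$, and the cofiber sequences $X/a\to X/ab\to X/b$ give the general case.
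\end{proof}

Now let $G$ act on a commutative ring $R$. We recall how $\Sw(G)$ acts on $E(R\wr G)$; compare \cite[\S9]{BR}. For a $G$-lattice $L$ and an $R\wr G$-module $P$, let $R$ act on $L\otimes P$ through $P$, and let $G$ act diagonally. The map
\begin{equation}\label{eq:untwist}
(R\wr G)\otimes L\longrightarrow L\otimes(R\wr G),\qquad re_g\otimes l\longmapsto gl\otimes re_g,
\end{equation}
is an isomorphism of $R\wr G$-modules, where the action on the source is through the first factor only. So $L\otimes(R\wr G)$ is free of finite rank, and $L\otimes-$ is an exact endofunctor of $\Perf(R\wr G)$.

Short exact sequences of lattices give cofiber sequences of these functors, and tensor products of lattices give composites. By Proposition \ref{prop:inputs}, i), $E(R\wr G)$ is thus a $\Sw(G)$-module. Since $L\otimes-$ commutes with extension of scalars, every equivariant ring map $R\to R'$ induces a $\Sw(G)$-linear map $E(R\wr G)\to E(R'\wr G)$.

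\section{The Koszul transfer}\label{sec:transfer}

This section contains the main construction. Fix a commutative ring $R$ with $G$-action, a subgroup $C\subseteq G$, a $C$-lattice $V$ and a $C$-equivariant additive map $f:V\to R$. The ideal $J\subseteq R$ generated by $f(V)$ is $C$-stable. Let
\[ \rho:E(R\wr G)\longrightarrow E(R\wr C)\longrightarrow E((R/J)\wr C) \]
be restriction to $C$ followed by reduction modulo $J$. Restriction is defined because $R\wr G$ is finite free over $R\wr C$, both as a left and as a right module.

\begin{proposition}\label{prop:transfer}
There is a homomorphism
\[ \tau:E((R/J)\wr C)\longrightarrow E(R\wr G) \]
such that $\tau\rho$ is multiplication by $e(C,V)$. Both $\rho$ and $\tau$ are natural for $G$-equivariant maps of commutative rings $R\to R'$, where $R'$ is equipped with the composite $V\to R\to R'$.
\end{proposition}

\begin{proof}
Let $B=\Lambda^\bullet V\otimes R$ be the Koszul dg ring of $f$. Thus $V$ lies in degree $1$, and the differential is the $R$-linear derivation with $dv=f(v)$. As $f$ is equivariant, $C$ acts diagonally on $B$ by automorphisms of dg rings. Form the dg ring $D:=B\wr C$, with the same product rule as before and with $d(be_c)=(db)e_c$. It is concentrated in degrees $0,\dots,\operatorname{rank}V$, and
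\[ D_0=R\wr C,\qquad H_0D=(R/J)\wr C,\qquad D_i\cong\Lambda^iV\otimes(R\wr C). \]
The last identification is one of $R\wr C$-bimodules, with the diagonal action on the left and the action through the second factor on the right. So $D_i$ is finite free as a right module, and by \eqref{eq:untwist}, applied to $C$, also as a left module.

Consider the inclusions
\[ R\wr G\stackrel{\iota}{\longleftarrow}R\wr C\stackrel{\kappa}{\longrightarrow}D. \]
Write $\iota^*,\kappa^*$ for extension of scalars and $\iota_*,\kappa_*$ for restriction of scalars. Both $R\wr G$ and $D$ are bounded complexes of finite free $R\wr C$-modules on either side. Hence all four functors preserve perfect modules, and the tensor products below agree with the derived ones. By Proposition \ref{prop:inputs}, ii), the projection $D\to H_0D$ induces an isomorphism $\epsilon:E(D)\to E((R/J)\wr C)$. We have $\rho=\epsilon\circ E(\kappa^*\iota_*)$, and we define
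\[ \tau:=E(\iota^*\kappa_*)\circ\epsilon^{-1}. \]

Then $\tau\rho$ is induced by the functor
\[ P\longmapsto(R\wr G)\otimes_{R\wr C}D\otimes_{R\wr C}P. \]
The subcomplexes of bimodules $D_{\le i}\subseteq D$ give a finite filtration of this functor. Its $i$-th graded piece is the $i$-fold shift of
\[ P\longmapsto(R\wr G)\otimes_{R\wr C}(\Lambda^iV\otimes P)\;\cong\;(\Ind_C^G\Lambda^iV)\otimes P. \]
The isomorphism is the projection formula $re_g\otimes(w\otimes x)\mapsto(g\otimes w)\otimes re_gx$. By Proposition \ref{prop:inputs}, i), a shift acts on $E$ by $-1$, and $\tau\rho$ is multiplication by $\sum_i(-1)^i[\Ind_C^G\Lambda^iV]=e(C,V)$.

Finally, let $R\to R'$ be equivariant, and let $D'$ be the dg ring attached to $R'$. The map $\epsilon$ is natural because $D\to H_0D$ is. Base change from $R$ to $R'$ commutes with $\iota^*$ and $\kappa^*$ by transitivity of extension of scalars. It commutes with $\iota_*$ and $\kappa_*$ because the multiplication maps
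\[ (R'\wr C)\otimes_{R\wr C}(R\wr G)\longrightarrow R'\wr G,\qquad (R'\wr C)\otimes_{R\wr C}D\longrightarrow D' \]
are isomorphisms of bimodules. Indeed, on underlying complexes $(R'\wr C)\otimes_{R\wr C}-$ is $R'\otimes_R-$. So $\rho$ and $\tau$ are natural.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

We now combine Propositions \ref{prop:artin} and \ref{prop:transfer} to prove the theorem of the introduction.

\begin{restated}
Let $G$ be a finite group acting on a henselian pair $(R,I)$, and let $n\ge 1$ be prime to $|G|$. Then
\[ \Kinv(R\wr G)/n\longrightarrow \Kinv((R/I)\wr G)/n \]
is an equivalence.
\end{restated}

\begin{proof}
Put $\bar R:=R/I$. We must show that the $\Sw(G)$-linear map
\[ \varphi:E(R\wr G)\longrightarrow E(\bar R\wr G) \]
is bijective. Fix $x\in\ker\varphi$ and $y\in E(\bar R\wr G)$.

Let $C\subseteq G$ be cyclic. For a non-empty finite subset $S\subseteq R$, consider the $C$-equivariant map
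\[ f_S:\aug_C^{\oplus S}\longrightarrow R,\qquad (a_s)_{s\in S}\longmapsto\sum_{s\in S}a_s\cdot s, \]
where $\Z[C]$ acts on $R$ through the given action. Its image generates the ideal $J_S=(c(s)-s\mid c\in C,\ s\in S)$. Proposition \ref{prop:transfer} gives a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
E(R\wr G) @>{\rho_S}>> E((R/J_S)\wr C) @>{\tau_S}>> E(R\wr G)\\
@V{\varphi}VV @V{\varphi_S}VV @VV{\varphi}V\\
E(\bar R\wr G) @>{\bar\rho_S}>> E((\bar R/J_S\bar R)\wr C) @>{\bar\tau_S}>> E(\bar R\wr G)
\end{CD}
\end{equation}
in which both rows compose to multiplication by $e(C,\aug_C^{\oplus S})$. By the definition of $\rho_S$ and $\bar\rho_S$, the left square is compatible with enlarging $S$. We will not need such a compatibility for the right square.

Let $J=\bigcup_SJ_S$. Then $C$ acts trivially on $R/J$, so
\[ A:=\operatorname*{colim}_S\,(R/J_S)\wr C=(R/J)[C] \]
is a commutative ring, and $\operatorname*{colim}_S(\bar R/J_S\bar R)\wr C=A/IA$. Since $A$ is a finite $R$-algebra, the pair $(A,IA)$ is henselian \cite[Tag 09XK]{Stacks}. By Proposition \ref{prop:inputs}, iii), the colimit of the maps $\varphi_S$ is $E(A)\to E(A/IA)$, and this is bijective by Theorem \ref{thm:CMM}.

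We have $\varphi_S\rho_S(x)=\bar\rho_S\varphi(x)=0$, so injectivity in the colimit gives $\rho_S(x)=0$ for all sufficiently large $S$. Likewise, surjectivity in the colimit gives $\bar\rho_S(y)\in\operatorname{im}\varphi_S$ for all sufficiently large $S$. Applying $\tau_S$ and $\bar\tau_S$ and using \eqref{eq:diagram}, we obtain
\begin{equation}\label{eq:killed}
e(C,\aug_C^{\oplus S})\cdot x=0\qquad\text{and}\qquad e(C,\aug_C^{\oplus S})\cdot y\in\operatorname{im}\varphi
\end{equation}
for all sufficiently large $S$.

As $G$ has finitely many cyclic subgroups, one set $S$ satisfies \eqref{eq:killed} for all of them. By Proposition \ref{prop:artin}, the integer $|G|^{2|S|}$ then kills $x$ and the class of $y$ in $\operatorname{coker}\varphi$. Both are also killed by $n^2$, which is prime to $|G|$. Hence $x=0$ and $y\in\operatorname{im}\varphi$.
\end{proof}

\end{document}
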